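\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Quantum MDS Codes of Length up to $2q$ and a New Asymptotic Bound Derived from Pairs of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How close can a long $q$-ary quantum code come to the quantum Singleton bound? We study this question through two constructions in which each codeword is obtained by evaluating a pair of functions. First, we construct quantum MDS codes of every admissible distance and every length $n\leq 2q$ for odd $q$, and $n\leq 2q-2$ for even $q$. This essentially doubles the range $n\leq q+1$ of the Reed-Solomon constructions, and it gives absolutely maximally entangled states for all these lengths. Second, we show that a function field of genus $g$ and class number $h$ yields quantum codes within about $\log_q h$ of the Singleton bound, where the usual loss is $2g$. This essentially halves the loss in the asymptotic algebraic geometry bound, at every rate. As a consequence, the quantum Gilbert-Varshamov bound is exceeded for $q=49$ and for every prime power $q\geq64$. The earlier bound exceeds it only from $q=361$ on.
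\end{abstract}

\section{Introduction}
The theory of quantum error correction began with the codes of Shor and Steane \cite{S95,S96}. The stabilizer formalism then turned the search for quantum codes into a search for classical self-orthogonal codes \cite{CRSS98,R99,AK01,KKKS06}. Evaluation codes are the main algebraic source of such codes. For example, Zhang and Ge \cite{ZG15} evaluated a special class of polynomials in order to pass the length limit of Reed-Solomon codes while keeping the distance large. We pursue the same goal, and we ask how close to the quantum Singleton bound one can stay.

A code meeting that bound is called a quantum MDS code. For $n\leq q+1$, such codes exist with every admissible distance \cite{GBR04,GR15}. Longer ones have been studied intensively, mostly through Hermitian self-orthogonal generalized Reed-Solomon (GRS) codes (see \cite{GR15,B21,S21,HJ26} and the references therein). Ball and Vilar \cite{BV22} determined the shortest such code of each dimension. Their result shows that this method cannot give the largest distance $d=n/2+1$ once $n>q+1$. The case $d=n/2+1$ is of particular interest, since these codes are absolutely maximally entangled (AME) states \cite{Sc04,HG20} and give quantum threshold schemes \cite{CGL99}. To our knowledge, only finitely many examples with $n>q+1$ were known (see \cite{GR15,HG20,B21}).

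Our first result is that \emph{every} admissible distance occurs for \emph{every} length $n\leq2q$ if $q$ is odd, and $n\leq 2q-2$ if $q$ is even (Theorem~\ref{main1}). The classical codes we use are skew Reed-Solomon codes, whose MDS property is known \cite{BU14,MP18,NSZ23}. What is new is a choice of evaluation points and multipliers that makes them Hermitian self-dual.

For fixed $q$ and growing length, the benchmark is the quantum Gilbert-Varshamov (GV) bound \cite{AK01}. The recent improvements in \cite{YZ26} are by factors polynomial in $n$ and leave its asymptotic form unchanged. Algebraic geometry codes \cite{ALT01,M02,FLX06,N07,JX12} achieve rate $1-2\delta-2/A(q)$ at relative distance $\delta$, where $A(q)$ is Ihara's constant. The refinements in \cite{FLX06,LLX10} add terms of lower order in $q$. In classical coding theory, the Tsfasman-Vl\u{a}du\c{t}-Zink bound \cite{TVZ82} exceeds the GV bound for squares $q\geq49$. Because of the factor $2$ in $2/A(q)$, its quantum counterpart does so only for squares $q\geq361$.

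Our second result essentially removes this factor. We replace $2/A(q)$ by $\kappa_q/A(q)$, where $\kappa_q<2$ for all $q$ and $\kappa_q\to1$ as $q\to\infty$ (Theorem~\ref{main3}). This brings the quantum threshold down to the classical value $49$ (Theorem~\ref{main4}). The method is to glue two algebraic geometry codes at a place of large degree, and to choose the gluing by counting divisor classes. Counting classes to improve a Goppa bound is an idea of Vl\u{a}du\c{t} \cite{V87} and Xing \cite{X01}. The glued spaces are sections of rank two vector bundles, and classical codes from vector bundles were studied in \cite{Sa08}. The first construction is explicit, whereas the second is an existence proof.

Section~\ref{pre} collects the background on quantum codes and function fields. Section~\ref{mds} introduces the polynomial codes and derives the new quantum MDS codes. Section~\ref{asym} introduces the glued codes and derives the new asymptotic bound.

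\section{Preliminaries}\label{pre}
Throughout, $q$ is a prime power. For $z\in\F_{q^2}$ we write $\bar z=z^q$ and $N(z)=z\bar z$. Each element of $\F_q^*$ is the norm $N(z)$ of exactly $q+1$ elements $z$. The Hermitian inner product on $\F_{q^2}^n$ is $\langle x,y\rangle_H=\sum_i x_i\bar y_i$. An $[n,t]$ code is MDS if its minimum distance is $n-t+1$. Its Hermitian dual is then MDS too.

On $(\F_q^2)^n$ we use the symplectic inner product
$$\big\langle (a_i,b_i)_i,(a_i',b_i')_i\big\rangle_S=\sum_{i=1}^n(a_ib_i'-a_i'b_i).$$
The weight of $(a_i,b_i)_i$ is the number of indices $i$ with $(a_i,b_i)\neq(0,0)$. We denote the two kinds of dual by $C^{\bot H}$ and $C^{\bot S}$.

\subsection{Quantum Codes}
Let $Q$ be a $K$-dimensional subspace of $(\mathbb{C}^q)^{\otimes n}$ with orthogonal projector $\Pi$. It has distance at least $d$ if $\Pi E\Pi$ is a scalar multiple of $\Pi$ for every operator $E$ acting on fewer than $d$ factors. It is pure if this scalar is zero for every such $E$ of trace zero. For $K=1$, purity is part of the definition. When $K=q^k$ we speak of an $[[n,k,d]]_q$ code.

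The quantum Singleton bound is $k+2d\leq n+2$ \cite{R99}. A unit vector is an $\textup{AME}(n,q)$ state if its reduction to any $\lfloor n/2\rfloor$ factors is maximally mixed. Every unit vector of a pure code of distance $\lfloor n/2\rfloor+1$ is such a state \cite{Sc04,HG20}.

\begin{theorem}[\cite{AK01,KKKS06}, Stabilizer Constructions]\label{stab}
\leavevmode
\begin{enumerate}
\item Let $C\subseteq C^{\bot H}$ be an $[n,t]$ code over $\F_{q^2}$ such that $C^{\bot H}$ has minimum distance at least $d$. Then there is a pure $[[n,n-2t,\geq d]]_q$ stabilizer code.
\item Let $C\subseteq C^{\bot S}$ be an $\F_q$-subspace of $(\F_q^2)^n$ of dimension $n-k$ such that every nonzero vector of $C^{\bot S}$ has weight at least $d$. Then there is a pure $[[n,k,\geq d]]_q$ stabilizer code.
\end{enumerate}
\end{theorem}

Let $\alpha_q(\delta)$ be the supremum of the rates $\liminf\frac1n\log_qK$ over all sequences of $q$-ary quantum codes with $n\to\infty$ and $\liminf d/n\geq\delta$. With $\mathcal{H}$ the binary entropy function, the quantum GV bound \cite{AK01} reads
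\begin{equation}\label{gv}
\alpha_q(\delta)\geq R_{GV}(q,\delta):=1-\delta\log_q(q^2-1)-\mathcal{H}(\delta)\log_q2 .
\end{equation}

\subsection{Function Fields}
Let $F/\F_q$ be a function field with full constant field $\F_q$, genus $g$ and class number $h$. For a divisor $G$, let $\LL(G)$ be its Riemann-Roch space. We use the residue theorem and the following facts from \cite{St09}.
\begin{itemize}
\item We have $\dim\LL(G)\geq\deg G+1-g$, with equality if $\deg G\geq2g-1$. If $\deg G<0$, then $\LL(G)=0$.
\item There are exactly $h$ divisor classes of each degree. Each class contains a divisor whose support avoids any given finite set of places.
\item A place of degree $r$ exists whenever $2g+1\leq q^{(r-1)/2}(\sqrt q-1)$.
\end{itemize}

Let $B_r(F)$ be the number of places of degree $r$. Ihara's constant $A(q)$ is the upper limit of $B_1(F)/g$ as $g\to\infty$. It is positive for every $q$, and $A(q)=\sqrt q-1$ if $q$ is a square \cite{St09}. For $q=p^{2m+1}$ with $p$ prime and $m\geq1$, it is proved in \cite{BBGS15} that
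\begin{equation}\label{bbgs}
A(q)\geq2\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right)^{-1}.
\end{equation}
The algebraic geometry bound for quantum codes \cite{FLX06} is
\begin{equation}\label{old}
\alpha_q(\delta)\geq1-2\delta-\frac2{A(q)}.
\end{equation}
Class numbers will be estimated with the following result.

\begin{theorem}[\cite{T92,TV97}]\label{tsf}
Let $F_i/\F_q$ have genera $g_i\to\infty$ and class numbers $h_i$. Suppose that $\beta_r=\lim_iB_r(F_i)/g_i$ exists for every $r\geq1$. Then
$$\sum_{r\geq1}\frac{r\beta_r}{q^{r/2}-1}\leq1\qquad\text{and}\qquad\lim_{i}\frac{\log_qh_i}{g_i}=1+\sum_{r\geq1}\beta_r\log_q\frac{q^r}{q^r-1}.$$
\end{theorem}

\section{New Quantum MDS Codes from Polynomial Codes}\label{mds}
In this section we use the following notation.
\begin{itemize}
\item $t$ is a positive integer.
\item For $u\in\F_{q^2}[X]$, the polynomial $\bar u$ is obtained by conjugating the coefficients. Thus $\overline{u(x)}=\bar u(x)$ for $x\in\F_q$.
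\item A set $\Omega\subseteq\F_{q^2}\cup\{\infty\}$ is \emph{admissible} if no three of its finite elements have the same norm.
\end{itemize}

\subsection{Polynomial Codes}
\begin{definition}
For $i\geq0$, put $e_{2i}(Y)=Y^{i(q+1)}$ and $e_{2i+1}(Y)=Y^{i(q+1)+1}$. Let $V_t$ be the $\F_{q^2}$-span of $e_0,\ldots,e_{t-1}$. For $f=\sum_{j<t}f_je_j\in V_t$, put $f(\infty)=f_{t-1}$.
\end{definition}
Each $f\in V_t$ corresponds to a pair of polynomials $u=\sum_if_{2i}X^i$ and $v=\sum_if_{2i+1}X^i$, with
$$f(z)=u(N(z))+z\,v(N(z))\qquad(z\in\F_{q^2}).$$
We attach to $f$ the polynomial $\Delta_f=u\bar u-Xv\bar v\in\F_q[X]$.

\begin{lemma}\label{lem1}
Let $f,f'\in V_t$ with $f\neq0$.
\begin{enumerate}
\item[(i)] $\Delta_f$ is nonzero, and its degree is the largest $j$ with $f_j\neq0$.
\item[(ii)] If $z\in\F_{q^2}$ and $f(z)=0$, then $N(z)$ is a root of $\Delta_f$.
\item[(iii)] If $f$ vanishes at two distinct elements of the same norm $x$, then $x$ is a multiple root of $\Delta_f$.
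\item[(iv)] There are $a,b,c\in\F_{q^2}[X]$ with $\deg a\leq t-1$ and $\deg b,\deg c\leq t-2$ such that
$$f(z)\overline{f'(z)}=a(x)+z\,b(x)+\bar z\,c(x)\qquad\text{for all }z\in\F_{q^2},\ x=N(z).$$
Moreover, the coefficient of $X^{t-1}$ in $a$ is $f(\infty)\overline{f'(\infty)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). When nonzero, $u\bar u$ has even degree $2\deg u$ and $Xv\bar v$ has odd degree $2\deg v+1$. So their leading terms do not cancel.

(ii). With $x=N(z)$ we have $u(x)=-zv(x)$. Taking norms gives $\Delta_f(x)=0$.

(iii). The two equations $u(x)+zv(x)=0$ force $u(x)=v(x)=0$. Since $x\in\F_q$, the polynomial $X-x$ divides each of $u,\bar u,v,\bar v$.

(iv). Let $(u',v')$ be the pair of $f'$. Take $a=u\overline{u'}+Xv\overline{v'}$, $b=v\overline{u'}$ and $c=u\overline{v'}$. The polynomials $u,u'$ have degree at most $\lfloor\frac{t-1}2\rfloor$, and $v,v'$ have degree at most $\lfloor\frac{t-2}2\rfloor$. These two numbers add up to $t-2$, so the degree bounds follow. The term of degree $t-1$ in $a$ comes from $u\overline{u'}$ alone if $t$ is odd, and from $Xv\overline{v'}$ alone if $t$ is even. In both cases its coefficient is $f_{t-1}\overline{f'_{t-1}}$.
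\end{proof}

Let $\Omega$ be admissible with $|\Omega|=n\geq t$, and let $w:\Omega\to\F_q^*$ be a function. For each $z\in\Omega$ choose $\gamma_z\in\F_{q^2}^*$ with $N(\gamma_z)=w(z)$, and define
$$C_t(\Omega,w):=\{(\gamma_zf(z))_{z\in\Omega}\mid f\in V_t\}.$$
This is a skew Reed-Solomon code, possibly extended, and $\Delta_f$ is the reduced norm of a skew polynomial. The next proposition is therefore known \cite{MP18,NSZ23}. We include its short proof.

\begin{proposition}\label{propmds}
$C_t(\Omega,w)$ is an $[n,t]$ MDS code over $\F_{q^2}$.
\end{proposition}
\begin{proof}
Let $f\neq0$. By admissibility and Lemma~\ref{lem1}(ii),(iii), $f$ has at most $\deg\Delta_f$ finite zeros in $\Omega$. By Lemma~\ref{lem1}(i), $\deg\Delta_f\leq t-1$, and $\deg\Delta_f\leq t-2$ if $f(\infty)=0$. So $f$ has at most $t-1$ zeros in $\Omega$.
\end{proof}

\subsection{New Quantum MDS Codes}
We first give a criterion for self-orthogonality. Put $w(\infty)=0$ if $\infty\notin\Omega$, and use the convention $0^0=1$. For $x\in\F_q$ let
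$$A_x=\sum_{z\in\Omega,\ N(z)=x}w(z),\qquad B_x=\sum_{z\in\Omega,\ N(z)=x}w(z)\,z,$$
where only finite $z$ occur in the sums.

\begin{proposition}\label{crit}
The code $C_t(\Omega,w)$ is Hermitian self-orthogonal provided that
\begin{align}
&\sum_{x\in\F_q}A_xx^j=0\quad(0\leq j\leq t-2),\qquad\sum_{x\in\F_q}A_xx^{t-1}=-w(\infty),\label{c1}\\
&\sum_{x\in\F_q}B_xx^j=0\quad(0\leq j\leq t-2).\label{c2}
\end{align}
\end{proposition}
\begin{proof}
Let $a_{t-1}$ be the coefficient of $X^{t-1}$ in the polynomial $a$ of Lemma~\ref{lem1}(iv). The inner product of the codewords of $f$ and $f'$ equals
$$\Big(w(\infty)a_{t-1}+\sum_xA_xa(x)\Big)+\sum_xB_xb(x)+\sum_x\overline{B_x}\,c(x).$$
The three terms vanish by (\ref{c1}), by (\ref{c2}) and by the conjugate of (\ref{c2}), respectively.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main1}
Let $n\leq2q$ if $q$ is odd, and $n\leq2q-2$ if $q$ is even. For every integer $t$ with $1\leq t\leq n/2$ there is a Hermitian self-orthogonal $[n,t]$ MDS code over $\F_{q^2}$. Consequently there is a pure quantum MDS code $[[n,n-2t,t+1]]_q$.
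\end{theorem}
\begin{proof}
The second assertion follows from the first by Theorem~\ref{stab}(1). For even $n$, it suffices to find an admissible $\Omega$ of size $n$ and a function $w$ satisfying (\ref{c1}) and (\ref{c2}). Recall that $\sum_{x\in\F_q}x^j$ is $0$ for $0\leq j\leq q-2$ and is $-1$ for $j=q-1$.

\emph{Case 1: $n=2m\leq2q-2$.} Choose distinct $x_1,\ldots,x_m\in\F_q^*$. Among the $q+1$ elements of norm $x_i$, at most two lie in $\F_q$. So we can choose $z_i\notin\F_q$ with $N(z_i)=x_i$. Let $\Omega=\{z_1,\bar z_1,\ldots,z_m,\bar z_m\}$. Fix $\varepsilon\neq0$ with $\bar\varepsilon=-\varepsilon$, and put
$$\pi_i=\prod_{l\neq i}(x_i-x_l),\qquad w(z_i)=\frac{\varepsilon}{(z_i-\bar z_i)\pi_i},\qquad w(\bar z_i)=-w(z_i).$$
These weights are nonzero and fixed by conjugation, so they lie in $\F_q^*$. Every $A_x$ is zero, which gives (\ref{c1}). Also $B_{x_i}=\varepsilon/\pi_i$, and all other $B_x$ vanish. Lagrange interpolation gives $\sum_ix_i^j/\pi_i=0$ for $0\leq j\leq m-2$. Since $t\leq m$, (\ref{c2}) holds.

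\emph{Case 2: $q$ odd, $n=2q$ and $t\neq q-1$.} As $q-t\neq1$, there is a monic $\varphi\in\F_q[X]$ of degree $q-t$ with no root in $\F_q$. For each $x\in\F_q^*$ choose $z_x$ of norm $x$. Put
$$\Omega=\{0,\infty\}\cup\{\pm z_x\mid x\in\F_q^*\},\qquad w(\pm z_x)=\frac{\varphi(x)}2,\quad w(0)=\varphi(0),\quad w(\infty)=1.$$
Then $B_x=0$ and $A_x=\varphi(x)$ for all $x\in\F_q$. The polynomial $X^j\varphi$ has degree at most $q-2$ for $j\leq t-2$, and it is monic of degree $q-1$ for $j=t-1$. Hence (\ref{c1}) and (\ref{c2}) hold.

\emph{Case 3: $q$ odd, $n=2q$ and $t=q-1$.} Let $\zeta\in\F_{q^2}$ have order $q+1$. The polynomial $(X-\zeta)(X-\bar\zeta)$ is irreducible over $\F_q$. Write it as $X^2-(\nu+2)X+1$. Then $\nu\in\F_q^*$, and we choose $\rho$ with $N(\rho)=\nu$. We shall arrange that
$$w(\infty)=1,\qquad A_x=x-1,\qquad B_x=\rho x\qquad(x\in\F_q).$$
These values satisfy (\ref{c1}) and (\ref{c2}) by the power sums recalled above.

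Put $0$ and $\infty$ in $\Omega$, with $w(0)=-1$. Now let $x\neq0$, and consider the projective plane of the $\F_q$-space $\F_q\oplus\F_{q^2}$, with coordinates $(A:B)$. The equation $N(B)=xA^2$ defines a nonsingular conic, whose $q+1$ points are the $(1:z)$ with $N(z)=x$. The point $(x-1:\rho x)$ is not on this conic, because
$$N(\rho x)-x(x-1)^2=-x\big(x^2-(\nu+2)x+1\big)\neq0.$$
Since $q$ is odd, the point lies on at most two tangents. Since $q+1\geq4$, it therefore lies on a secant. Thus
$$(x-1,\rho x)=w_1\cdot(1,z)+w_2\cdot(1,z')$$
with $z\neq z'$ of norm $x$ and $w_1,w_2\in\F_q^*$. Put $z$ and $z'$ in $\Omega$, with weights $w_1$ and $w_2$.

\emph{Case 4: $n$ odd.} The even length $n+1$ is still in the stated range, and $t+1\leq(n+1)/2$. Take a Hermitian self-orthogonal $[n+1,t+1]$ MDS code. Keep the codewords whose last coordinate is zero, and delete that coordinate. The result is a Hermitian self-orthogonal $[n,t]$ MDS code.
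\end{proof}

Taking $t=\lfloor n/2\rfloor$ gives the following.

\begin{corollary}\label{ame}
An $\textup{AME}(n,q)$ state exists for all $2\leq n\leq2q$ if $q$ is odd, and for all $2\leq n\leq2q-2$ if $q$ is even.
\end{corollary}

\begin{remark}
A $[[2m-1,1,m]]_q$ code is a quantum threshold scheme in which any $m$ of the $2m-1$ shares recover the secret \cite{CGL99}. By Theorem~\ref{main1}, any odd prime power $q\geq m$ can serve as the dimension of the secret and of the shares. The polynomial schemes of \cite{CGL99} use $q\geq2m-1$.
\end{remark}

\begin{remark}
The distinction between odd and even $q$ cannot simply be dropped, since there is no $[[7,1,4]]_4$ or $[[8,0,5]]_4$ stabilizer code \cite{BMS24}. On the other hand, we do not determine the largest length of an AME state. Sporadic longer examples such as $[[18,0,10]]_5$ exist \cite{B21}, and the general upper bound for even $n$ is $2q^2-2$ \cite{Sc04,HG20}.
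\end{remark}

\begin{example}
Let $q=11$ and $\F_{121}=\F_{11}(i)$ with $i^2=-1$. The norm of $1+i$ is $2$, which is a primitive root modulo $11$. Form the $11\times22$ matrix whose columns are the twenty vectors
$$(e_0(z),\ldots,e_{10}(z))^T,\qquad z=\pm(1+i)^j,\ 0\leq j\leq9,$$
together with $(1+i,0,\ldots,0)^T$ and $(0,\ldots,0,1+i)^T$. This is Case 2 with $\varphi=1$ and all weights doubled. The matrix generates a Hermitian self-dual $[22,11,12]$ code, and so it gives a $[[22,0,12]]_{11}$ code.
\end{example}

At the lengths covered by Theorem~\ref{main1}, Hermitian self-orthogonal GRS codes give quantum distance at most $(q+3)/2$ \cite{BV22}. Our codes reach $q+1$ for odd $q$ and $q$ for even $q$. For instance, the theorem gives $[[25,25-2t,t+1]]_{13}$ for all $t\leq12$, whereas \cite{S21} obtains $[[25,11,8]]_{13}$. Table~\ref{tab1} compares the longest codes with $d=n/2+1$ from the two families.

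\begin{table}[h]
\begin{center}
\caption{Quantum MDS Codes Comparison}\label{tab1}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$q$ & from GRS codes & from Theorem~\ref{main1} & $q$ & from GRS codes & from Theorem~\ref{main1}\\ \hline
$9$ & $[[10,0,6]]_9$ & $[[18,0,10]]_9$ & $17$ & $[[18,0,10]]_{17}$ & $[[34,0,18]]_{17}$\\ \hline
$11$ & $[[12,0,7]]_{11}$ & $[[22,0,12]]_{11}$ & $19$ & $[[20,0,11]]_{19}$ & $[[38,0,20]]_{19}$\\ \hline
$13$ & $[[14,0,8]]_{13}$ & $[[26,0,14]]_{13}$ & $25$ & $[[26,0,14]]_{25}$ & $[[50,0,26]]_{25}$\\ \hline
$16$ & $[[16,0,9]]_{16}$ & $[[30,0,16]]_{16}$ & $32$ & $[[32,0,17]]_{32}$ & $[[62,0,32]]_{32}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{A New Asymptotic Bound from Glued Codes}\label{asym}
We now let the length grow with $q$ fixed. The following data are fixed in the first subsection.
\begin{itemize}
\item $F/\F_q$ is a function field of genus $g$ and class number $h$.
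\item $P_1,\ldots,P_n$ are distinct rational places, and $D=P_1+\cdots+P_n$.
\item $E$ is an effective divisor of degree $k\geq0$ whose support avoids the $P_i$.
\item $d$ is an integer with $1\leq d\leq n$, and $s=n-d+1$.
\end{itemize}

\subsection{Glued Codes}
Choose a place $Z$ of large degree $m>\max(1,k)$, with residue field $\F_Z$. By weak approximation, there is a differential $\eta$ with a simple pole at each of $P_1,\ldots,P_n,Z$. Let $r_i\in\F_q^*$ be its residue at $P_i$. The divisor
$$W=(\eta)+D+Z$$
has degree $2g-2+n+m$, and its support avoids $P_1,\ldots,P_n,Z$.

Choose a divisor $G_1$ of degree $\lfloor(\deg W-k)/2\rfloor$ whose support also avoids these places. Put
$$G_2=W-E-G_1,\qquad G_1'=G_1+E,\qquad G_2'=G_2+E.$$
Each $\deg G_j'$ differs from $m/2$ by an amount that is bounded independently of $m$. We may therefore take $m$ so large that
\begin{equation}\label{large}
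2g-1\leq\deg G_j'-s<m\qquad(j=1,2).
\end{equation}

\begin{definition}
For $\lambda\in\F_Z$ and divisors $T_1,T_2$ whose supports avoid $Z$, let
$$\LL_\lambda(T_1,T_2)=\{(u,v)\in\LL(T_1)\times\LL(T_2)\mid v(Z)=\lambda u(Z)\}.$$
For a pair $(u,v)$ of functions regular at all $P_i$, let
$$\textup{ev}(u,v)=\big(r_iu(P_i),\,v(P_i)\big)_{i=1}^n\in(\F_q^2)^n.$$
Put $C_\lambda=\textup{ev}\,\LL_\lambda(G_1,G_2)$ and $C_\lambda'=\textup{ev}\,\LL_\lambda(G_1',G_2')$.
\end{definition}

\begin{lemma}\label{lem2}
For every $\lambda\in\F_Z$ the following hold.
\begin{enumerate}
\item[(i)] $\LL_\lambda(G_1,G_2)\subseteq\LL_\lambda(G_1',G_2')$, and these spaces have dimension at least $n-k$ and $n+k$, respectively.
\item[(ii)] $C_\lambda'\subseteq C_\lambda^{\bot S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The inclusion holds because $E\geq0$. The gluing condition amounts to $m$ linear conditions over $\F_q$, so
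$$\dim\LL_\lambda(T_1,T_2)\geq\deg T_1+\deg T_2+2-2g-m.$$
Now use $G_1+G_2=W-E$ and $G_1'+G_2'=W+E$.

(ii). Let $(u,v)\in\LL_\lambda(G_1,G_2)$ and $(u',v')\in\LL_\lambda(G_1',G_2')$, and put $y=uv'-u'v$. Since $G_1+G_2'=G_1'+G_2=W$, we have $y\in\LL(W)$. The gluing condition gives $y(Z)=0$. Hence $y\eta$ is regular outside the $P_i$ and has at most simple poles there. By the residue theorem,
$$\langle\textup{ev}(u,v),\textup{ev}(u',v')\rangle_S=\sum_{i=1}^nr_i\,y(P_i)=0.\qedhere$$
\end{proof}

The key point is that the gluing condition is unchanged when $u$ and $v$ are multiplied by the same unit at $Z$. So only the \emph{class} of a common zero divisor matters.

\begin{proposition}\label{good}
Suppose that $h\leq(q-1)q^{\,n-k-2d+2}$. Then there is a $\lambda\in\F_Z$ such that $\textup{ev}(u,v)$ has weight at least $d$ for every nonzero pair $(u,v)\in\LL_\lambda(G_1',G_2')$.
\end{proposition}
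\begin{proof}
Let $M_1,\ldots,M_h$ represent the divisor classes of degree $s$, with supports avoiding $Z$. Call $\lambda$ \emph{bad} if $\LL_\lambda(G_1'-M_l,G_2'-M_l)\neq0$ for some $l$.

By the left inequality in (\ref{large}), the space $U_l=\LL(G_1'-M_l)\times\LL(G_2'-M_l)$ has dimension
$$\deg W+k-2s+2-2g=m-(n-k-2d+2)=:e.$$
By the right inequality in (\ref{large}), $\LL(G_j'-M_l-Z)=0$ for $j=1,2$. So a nonzero pair $(u,v)\in U_l$ has $(u(Z),v(Z))\neq(0,0)$. It therefore satisfies $v(Z)=\lambda u(Z)$ for at most one $\lambda$, and this $\lambda$ is the same for its $q-1$ nonzero scalar multiples. Thus the number of bad $\lambda$ is at most
$$h\,\frac{q^e-1}{q-1}<\frac{h\,q^e}{q-1}\leq q^m=|\F_Z|.$$

Fix a $\lambda$ that is not bad. Suppose that a nonzero pair $(u,v)\in\LL_\lambda(G_1',G_2')$ has $\textup{ev}(u,v)$ of weight less than $d$. Then $u$ and $v$ have $s$ common zeros among the $P_i$. Let $D'$ be their sum, and write $D'=M_l+(y)$ with $y\in F^*$. Neither $D'$ nor $M_l$ involves $Z$, so $y$ is a unit at $Z$. Hence $(u/y,v/y)$ is a nonzero element of $\LL_\lambda(G_1'-M_l,G_2'-M_l)$, a contradiction.
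\end{proof}

\begin{theorem}\label{main2}
Let $F/\F_q$ be a function field with class number $h$. Suppose that $F$ has $n$ distinct rational places and an effective divisor of degree $k\geq0$ whose support avoids them. If $1\leq d\leq n$ and
$$k+2d\leq n+2-\log_q\frac h{q-1},$$
then there is a pure $[[n,k,\geq d]]_q$ stabilizer code.
\end{theorem}
\begin{proof}
Take $\lambda$ as in Proposition~\ref{good}. Then $\textup{ev}$ is injective on $\LL_\lambda(G_1',G_2')$. By Lemma~\ref{lem2},
$$C_\lambda\subseteq C_\lambda'\subseteq C_\lambda^{\bot S},\qquad\dim C_\lambda\geq n-k,\qquad\dim C_\lambda'\geq n+k.$$
Since $\dim C_\lambda+\dim C_\lambda^{\bot S}=2n$, we get $\dim C_\lambda=n-k$ and $C_\lambda^{\bot S}=C_\lambda'$. Every nonzero vector of $C_\lambda'$ has weight at least $d$, so Theorem~\ref{stab}(2) applies.
\end{proof}

\begin{remark}
The Goppa bound for two separate algebraic geometry codes gives $k+2d\geq n+2-2g$. For large $q$ we have $\log_qh\approx g$, so gluing gains about $g/2$ in distance. This agrees with the geometric fact that the line subbundles of a general rank two bundle have degree at least about $g/2$ below its slope \cite{LN83}.
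\end{remark}

\begin{example}
The Hermitian function field over $\F_{16}$ has $g=6$, $65$ rational places and $h=5^{12}<15\cdot16^6$. It has places of every degree $k\geq3$. So there are $[[65,k,\geq(61-k)/2]]_{16}$ codes for all odd $k$ with $3\leq k\leq59$. For $k=21$ the distance is at least $20$, while the Goppa bound gives $17$.
\end{example}

\subsection{The New Asymptotic Bound}
Define
$$\kappa_q=1+(\sqrt q-1)\log_q\frac q{q-1},\qquad\theta_q=\frac{\kappa_q}{A(q)}.$$
From $\ln\frac q{q-1}\leq\frac1{q-1}$ we obtain
\begin{equation}\label{kappa}
\kappa_q\leq1+\frac1{(\sqrt q+1)\ln q}<1.6 .
\end{equation}
We need the following known consequence of Theorem~\ref{tsf}.

\begin{lemma}\label{lem3}
In the situation of Theorem~\ref{tsf}, $\lim_i(\log_qh_i)/g_i\leq\kappa_q$.
\end{lemma}
\begin{proof}
Put $c_r=\frac{q^{r/2}-1}r\ln\frac{q^r}{q^r-1}$. For $r\geq2$,
$$c_r\leq\frac1{r(q^{r/2}+1)}\leq\frac1{2(q+1)}\leq\frac{\sqrt q-1}q\leq c_1.$$
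Therefore
$$\sum_r\beta_r\ln\frac{q^r}{q^r-1}=\sum_rc_r\frac{r\beta_r}{q^{r/2}-1}\leq c_1,$$
and $c_1/\ln q=\kappa_q-1$.
\end{proof}

The next theorem improves (\ref{old}) for every $q$ and at every positive rate.

\begin{theorem}\label{main3}
For every prime power $q$ and $0\leq\delta<(1-\theta_q)/2$,
$$\alpha_q(\delta)\geq1-2\delta-\frac{\kappa_q}{A(q)},$$
and this bound is achieved by pure stabilizer codes. In particular, if $q$ is a square, then
$$\alpha_q(\delta)\geq1-2\delta-\frac1{\sqrt q-1}-\log_q\frac q{q-1}.$$
\end{theorem}
\begin{proof}
Take function fields $F_i$ with $g_i\to\infty$ and $n_i/g_i\to A(q)$, where $n_i=B_1(F_i)$. For fixed $r$, the ratios $B_r(F_i)/g_i$ are bounded by the Hasse-Weil bound. After passing to a diagonal subsequence, all the limits $\beta_r$ exist. Lemma~\ref{lem3} then gives $\lim_i(\log_qh_i)/n_i\leq\theta_q$.

Let $0<R<1-2\delta-\theta_q$, and put $k_i=\lfloor Rn_i\rfloor$ and $d_i=\lfloor\delta n_i\rfloor+1$. Since $k_i$ grows linearly in $g_i$, for large $i$ the field $F_i$ has a place of degree $k_i\geq2$. This place serves as the effective divisor in Theorem~\ref{main2}. The inequality required there also holds for large $i$. So pure $[[n_i,k_i,\geq d_i]]_q$ stabilizer codes exist. Finally let $R$ tend to $1-2\delta-\theta_q$.
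\end{proof}

We finish by comparing this bound with (\ref{gv}).

\begin{theorem}\label{main4}
Let $q=49$, or let $q\geq64$ be a prime power. Then there is a nonempty open interval of $\delta$ on which
$$\alpha_q(\delta)>\max\{0,R_{GV}(q,\delta)\}.$$
If moreover $q$ is not a prime and $q\neq125$, this is achieved by pure $q$-ary stabilizer codes.
\end{theorem}
\begin{proof}
Suppose that $0<\theta<1$ satisfies
\begin{equation}\label{test}
\theta\log_2q+\theta^2+q^{-2}<1,
\end{equation}
and put $\delta_0=(1-\theta)/2$. We have $\mathcal{H}(\delta_0)\geq4\delta_0(1-\delta_0)=1-\theta^2$ and $\delta_0\log_2\frac{q^2}{q^2-1}\leq q^{-2}$. Hence
$$R_{GV}(q,\delta_0)\log_2q=\theta\log_2q+\delta_0\log_2\frac{q^2}{q^2-1}-\mathcal{H}(\delta_0)<0.$$
By continuity, $R_{GV}(q,\delta)<0$ for all $\delta$ slightly smaller than $\delta_0$. So it suffices to find $\theta$ satisfying (\ref{test}) such that codes of positive rate exist for every $\delta<(1-\theta)/2$.

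\emph{Squares.} Take $\theta=\theta_q$. Both $\theta_q$ and
$$\theta_q\log_2q=\frac{\log_2q}{\sqrt q-1}+\log_2\frac q{q-1}$$
decrease as $q$ runs through the squares. For $q=49$ we have $\theta_q<0.172$, and the left side of (\ref{test}) is less than $0.996$. So (\ref{test}) holds for all squares $q\geq49$.

\emph{Odd powers $q=p^{2m+1}\geq128$ with $m\geq1$.} Take $\theta=\theta_q$ again. We claim that $A(q)\geq1.05\log_2q$. For $q=128,243,343,512$, the bound (\ref{bbgs}) gives $A(q)\geq9.5,\ 12.2,\ 10.6,\ 20.2$, respectively, which suffices. All other such $q$ are at least $1331$, and then (\ref{bbgs}) gives
$$A(q)\geq\tfrac43(q^{1/3}-1)\geq1.05\log_2q.$$
By (\ref{kappa}), $\kappa_q<1.017$. So $\theta\log_2q<0.969$ and $\theta^2<0.02$, and (\ref{test}) holds.

\emph{Arbitrary $q\geq64$.} Let $q_0\leq q$, and embed $\mathbb{C}^{q_0}$ in $\mathbb{C}^q$. A $q_0$-ary code becomes a $q$-ary code of at least the same distance. Indeed, an operator on some of the factors compresses to an operator on the same factors of the smaller space. The rate is multiplied by $\log_qq_0>0$, so we may take $\theta=\theta_{q_0}$.

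For $q$ in $[64,80]$, $[81,120]$ and $[121,255]$, use $q_0=64$, $81$ and $121$, respectively. Then $\theta<0.147$, $0.128$ and $0.102$, respectively, and (\ref{test}) holds on each range. For $q\geq256$, let $q_0$ be the largest power of $4$ not exceeding $q$. Then $\theta\leq\theta_{256}<0.068$ and
$$\theta\log_2q\leq\tfrac54\,\theta_{q_0}\log_2q_0\leq\tfrac54\cdot8\,\theta_{256}<0.68,$$
so (\ref{test}) holds again.
\end{proof}

Table~\ref{tab2} lists the relative distance at which each bound reaches rate zero. Our method does not exceed the GV bound for $q<49$, so the binary case remains open.

\begin{table}[h]
\begin{center}
\caption{Asymptotic Bounds Comparison: Relative Distance at Rate Zero}\label{tab2}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & GV bound (\ref{gv}) & algebraic geometry bound (\ref{old}) & Theorem~\ref{main3}\\ \hline
$49$ & $0.4129$ & $0.3333$ & $0.4140$\\ \hline
$64$ & $0.4183$ & $0.3571$ & $0.4267$\\ \hline
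$81$ & $0.4225$ & $0.3750$ & $0.4361$\\ \hline
$121$ & $0.4288$ & $0.4000$ & $0.4491$\\ \hline
$256$ & $0.4382$ & $0.4333$ & $0.4663$\\ \hline
$361$ & $0.4417$ & $0.4444$ & $0.4720$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
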